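\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ah}{\widehat{A}}

\title{Deterministic Parallel $T$-Joins for Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs with nonnegative edge costs and every $\eps>0$, we give a deterministic PRAM algorithm that finds a $T$-join of cost at most $1+\eps$ times the optimum. Equivalently, it approximates a minimum-cost perfect matching in an arbitrary metric space. On inputs of $N$ bits it takes $f(\eps)\log^{O(1)}N$ time and $f(\eps)N^{O(1)}$ work, where $f(\eps)=2^{O(\eps^{-2}\log(1/\eps))}$. Earlier polylogarithmic-time algorithms with this guarantee need randomness or quasi-polynomial work.

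As a consequence, \textsc{Metric TSP} can be approximated within $3/2+o(1)$ in NC, which improves on the factor $2$ of the double-tree algorithm. We also obtain the factors $5/3+o(1)$ for \textsc{Metric Path TSP} and $1+o(1)$ for \textsc{Chinese Postman}.

\medskip\noindent\textbf{Keywords:} NC, derandomization, matching, Christofides' algorithm
\end{abstract}

\section{Introduction}

Many approximation algorithms are built from a few exact subroutines such as spanning trees, shortest paths and matchings. The first two have fast deterministic parallel algorithms. For matching in general graphs, no algorithm of this kind with polynomial work is known, and the approximation algorithms that call it inherit the gap.

A prominent example is the metric traveling salesperson problem. Doubling a minimum spanning tree gives a tour of at most twice the optimal length and is easy to parallelize. Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} reach the factor $3/2$ by adding a minimum-cost perfect matching on the odd-degree vertices of the tree. Sequentially, this factor has since been lowered by a tiny constant~\cite{KKO21}. To our knowledge, no deterministic algorithm with polylogarithmic time and polynomial work has achieved any constant factor below~$2$.

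We work on the deterministic CREW PRAM and denote the length of the input in bits by~$N$. The \emph{work} of an algorithm is its total number of operations. A computation is \emph{in NC} if it takes $\log^{O(1)}N$ time and $N^{O(1)}$ work.

Several parallel algorithms for matching are available. The randomized algorithms of Karp, Upfal and Wigderson~\cite{KUW86} and of Mulmuley, Vazirani and Vazirani~\cite{MVV87} are exact for polynomially bounded costs. After rounding, they give a $(1+\eps)$-approximation for arbitrary costs. Svensson and Tarnawski~\cite{ST17} removed the randomness at the price of quasi-polynomial work. Recently, Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} placed bipartite matching in NC (see also~\cite{KS26}), but the instances that arise in Christofides' algorithm are not bipartite. For minimum-cost perfect matching in a metric, Holloway, Ravindran and Gibbons~\cite{HRG93} gave a logarithmic factor in NC. The primal-dual method of Goemans and Williamson~\cite{GW95} has parallel versions with factor $2+\eps$, see~\cite{CML24}. A factor of $2$ for the matching, however, gains nothing over doubling the tree.

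\emph{Maximum}-weight matching does have NC approximation schemes~\cite{HV06,FMU22,HS23}. They rely on the fact that short augmentations suffice if a few vertices may stay unmatched. This fails for our problem, because a single leftover pair can cost as much as the whole optimum.

We show that minimum-cost metric matching, and thus the minimum $T$-join problem, nevertheless has an NC approximation scheme. The exponents in our time and work bounds do not depend on $\eps$. We do not obtain an exact algorithm, and our dependence on $1/\eps$ is exponential.

The main task is to achieve an additive error of $\eps\Lambda$, where $\Lambda$ is the length of a spanning tree. We look at the tree on a sequence of growing scales. Wherever it does not resemble an isolated straight line on the current scale, we shorten it. These irregular places therefore have length $O(\Lambda)$ summed over \emph{all} scales. If we use only every $m$th scale, we can afford to buy connections through all irregular places that we meet. The straight parts are cut into cells with two portals each. The rest of a solution sees such a cell only through one parity bit, so we can replace the cell by a single edge and recover a solution inside it later. The ratio between consecutive scales is constant, and hence approximate maximum-weight matching is accurate enough to compute the cost of that edge. A last difficulty is that the cuts must not lose a constant fraction of $\Lambda$ on every scale. We avoid this by reusing old portals wherever the tree has not changed.

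Portals and shifted cuts are familiar from Arora's scheme for Euclidean instances~\cite{Aro98}, and trying all offsets goes back to Baker~\cite{Bak94}. That a short curve is nearly straight at most places and scales is the theme of Jones' traveling salesman theorem~\cite{Jon90}. We prove the version that we need directly, without any assumption on the dimension. To pass from additive to relative error, we parallelize the prize-collecting clustering of Bateni, Hajiaghayi and Marx~\cite{BHM11}.

Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:skel} constructs the sequence of trees and Section~\ref{sec:cells} the cells. We obtain the additive bound in Section~\ref{sec:add} and the approximation scheme in Section~\ref{sec:rel}. Section~\ref{sec:appl} contains the applications. Table~\ref{tab:results} lists the resulting factors.

\begin{table}[h]
\centering
\begin{tabular}{r|c|c}
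 & previously in NC & this paper\\ \hline
$T$-join, metric matching & $2+\eps$ & $1+o(1)$ (Sect.~\ref{sec:rel})\\
\textsc{Metric TSP} & $2$ & $3/2+o(1)$ (Sect.~\ref{sec:appl})\\
\textsc{Metric Path TSP} & $2$ & $5/3+o(1)$ (Sect.~\ref{sec:appl})
\end{tabular}
\caption{Approximation factors in deterministic polylogarithmic time with polynomial work. The middle column shows the best earlier factors known to us.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

All graphs are undirected and may have parallel edges. We identify a finite metric space $(V,d)$ with the complete graph on $V$ and call its edges \emph{metric edges}. For convenience we allow loops, which have length~$0$. For a multiset $J$ of edges, $c(J)$ or $d(J)$ denotes its total cost or length, and $\partial J$ denotes the set of vertices of odd degree in $J$. We write $\oplus$ for the symmetric difference. Note that $|\partial J|$ is even and that $\partial(J+J')=\partial J\oplus\partial J'$.

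\begin{definition}[$T$-join]
A \emph{$T$-join} is a multiset $J$ of edges with $\partial J=T$.
\end{definition}

Costs are nonnegative, so we can always reduce multiplicities modulo~$2$. A connected graph has a $T$-join for every vertex set $T$ of even size. Every $T$-join contains edge-disjoint trails that pair up the vertices of $T$. Thus the minimum cost of a $T$-join equals that of a perfect matching of $T$ in the shortest-path metric~\cite{EJ73}. We denote this value by $\opt(T)$.

Shortest paths, minimum spanning forests, list ranking, tree contraction~\cite{JaJ92}, Euler tours~\cite{AV84} and maximal independent sets~\cite{Lub86} can be computed in NC. In particular, we can turn a $T$-join in a metric space into a perfect matching of $T$ of no greater length: pair the edges at every vertex and follow the resulting trails. Moreover, in a graph with $q$ vertices and $O(q)$ edges we can find an independent set of size $\Omega(q)$. It suffices to take a maximal one among the vertices of at most twice the average degree.

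\begin{theorem}[Huang and Su~\cite{HS23}]\label{thm:hs}
For every $0<\eta<1$, a matching of at least $1-\eta$ times the maximum weight in a general graph can be computed deterministically in $(\eta^{-1}\log N)^{O(1)}$ time with $N^{O(1)}$ processors.
\end{theorem}

We use the theorem only through the next lemma.

\begin{lemma}\label{lem:local}
Let $X$ and $P\neq\emptyset$ be vertex sets in a connected graph with nonnegative integer costs such that every vertex of $X$ has distance at most $D$ from $P$. Call a multiset $S$ of edges \emph{feasible} if $\partial S\oplus X\subseteq P$. In $(\eta^{-1}\log N)^{O(1)}$ time with $N^{O(1)}$ processors, we can find a feasible set whose cost exceeds the minimum by at most $\eta D|X|$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance function and let $\sigma=\sum_{x\in X}\delta(x,P)\le D|X|$. Give every pair $x,y\in X$ the weight $w(xy)=\delta(x,P)+\delta(y,P)-\delta(x,y)$. A matching $M$ on $X$ yields a feasible multiset of cost $\sigma-w(M)$ if we connect the matched pairs with each other and all other vertices of $X$ with $P$.

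Conversely, a feasible $S$ satisfies $X\setminus P\subseteq\partial S\subseteq X\cup P$. Among its trails, those with both ends in $X\setminus P$ define a matching $M$, and every other vertex of $X\setminus P$ has a trail to $P$. Hence $c(S)\ge\sigma-w(M)$. The minimum cost is therefore $\sigma-\max_M w(M)$, and $\max_M w(M)\le\sigma$. Now apply Theorem~\ref{thm:hs} to the pairs of positive weight.
\end{proof}

\section{Finding Skeletons with Bad Clusters of Total Length $O(\Lambda)$}\label{sec:skel}

Until Theorem~\ref{thm:add}, let $(V,d)$ be a metric space with integer distances, and let $F_1$ be a spanning tree that consists of $\Lambda\ge1$ edges of length one. Let $C\ge 2^{10}$ be a power of two. For each \emph{level} $j\ge1$ we define
\[
r_j=C^j\qquad\text{and}\qquad s_j=10\,r_j/C .
\]
We drop the index if the level is clear. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on~$C$.

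\begin{definition}[skeleton]
A \emph{skeleton of level $j$} is a tree of metric edges on a subset of $V$ such that every edge has length at most $s_j$ and every point of $V$ is within distance $s_j$ of a vertex of the tree. The skeleton $F$ and its level are \emph{final} if $d(F)\le 3r_j$.
\end{definition}

Clearly, $F_1$ is a skeleton of level~$1$. We first split a skeleton into pieces of roughly equal length.

\begin{lemma}\label{lem:clusters}
The edges of a non-final skeleton $F$ with $d(F)\le\Lambda$ can be partitioned in NC into subtrees, called \emph{clusters}, each of length between $r$ and $3r$.
\end{lemma}

\begin{proof}
Root $F$ and make it binary by splitting vertices with edges of length~$0$. Going upwards, maintain at each node an open subtree of length less than $r$. Uniting the open subtrees of two children, or appending the edge to the parent, gives a length below $2r$. Whenever the length is at least $r$, close the subtree and start a new one. Add the remainder at the root to a closed subtree that touches it, and contract the auxiliary edges.

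\textbf{Efficiency:} The open lengths are the values of an expression over $\{0,\dots,r-1\}$, and $r<\Lambda$. We evaluate it by tree contraction, storing unary functions as tables.
\end{proof}

A vertex that lies in more than one cluster is a \emph{joint}, and clusters that share a joint are \emph{neighbors}. A cluster is \emph{plain} if it has exactly two joints and each of them lies in exactly two clusters.

\begin{definition}[good cluster]
A cluster $A$ of $F$ is \emph{good} if the following conditions hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G1)] $A$ is plain, and so are its two neighbors $A^-$ and $A^+$. We write $\Ah=A^-\cup A\cup A^+$, and we denote by $a\in A^-$ and $b\in A^+$ the two joints of $\Ah$ outside $A$.
\item[(G2)] $d(\Ah)-d(a,b)\le 10^{-5}r$.
\item[(G3)] Every vertex of $F$ within distance $r/2$ of a vertex of $A$ belongs to $\Ah$.
\end{enumerate}
\end{definition}

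The subtree $\Ah$ meets the rest of $F$ only in $a$ and $b$. A vertex lies in $\Ah$ for at most four clusters $A$ that satisfy (G1). The next lemma shows that bad clusters allow us to shorten the skeleton.

\begin{lemma}\label{lem:shorten}
Given a non-final skeleton $F_j$ of level $j$ with $b_j$ bad clusters, we can compute in NC a skeleton $F_{j+1}$ of level $j+1$ with $d(F_{j+1})\le d(F_j)-\Omega(b_jr_j)$. The removed edges form at most $b_j$ subtrees. Each of them has length at most $9r_j$ and meets the rest of $F_j$ in at most two vertices.
\end{lemma}

\begin{proof}
Classify each bad cluster by the first condition that it violates, and consider a class with at least $b_j/3$ members.

\textbf{Case (G1).} The incidence graph of clusters and joints is a tree. Its leaves are the clusters with exactly one joint. Let $q$ be their number. The degrees of all nodes of degree other than $2$ sum to at most $4q$. A cluster that violates (G1) is within distance $3$ of such a node, so $q=\Omega(b_j)$. We delete the $q$ leaf clusters but keep their joints. This saves a length of at least $qr$.

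\textbf{Case (G2).} Each $\Ah$ meets only $O(1)$ others. We can thus select $\Omega(b_j)$ members $A$ of the class whose subtrees $\Ah$ are vertex disjoint. Replacing each of these subtrees by the edge $ab$ saves more than $10^{-5}r$.

\textbf{Case (G3).} For each member $A$, fix vertices $x_A\in A$ and $y_A\notin\Ah$ of $F_j$ with $d(x_A,y_A)\le r/2$. Let two members $A$ and $B$ be in conflict if $\widehat B$ meets $\Ah$ or contains $y_A$. There are $O(b_j)$ conflicts, so we can select $q=\Omega(b_j)$ members without a conflict.

For each selected $A$, delete $A^-$ and $A^+$ but keep their joints. We obtain $2q+1$ components, of which $q$ are the selected clusters. Each edge $x_Ay_A$ attaches its cluster to one of the other $q+1$ components, and we add all these edges. Reinserting all deleted clusters would connect the resulting forest. Hence we can choose $q$ of them that complete it to a tree. In total we save at least $qr-qr/2$.

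In all cases, every new edge has length at most $9r$ and every deleted vertex is within distance $9r$ of a remaining one. Since $s_j+9r_j\le s_{j+1}$, the new tree is a skeleton of level $j+1$.
\end{proof}

We apply the lemma until we reach a final level, which takes $O(\log\Lambda)$ steps. For a final level $j$ we put $F_{j+1}=F_j$. We regard a final skeleton as one bad cluster, but define $b_j=0$. From now on all skeletons and clusters are fixed.

\begin{corollary}\label{cor:sum}
We have $\sum_j b_jr_j=O(\Lambda)$. Moreover, for $i<j$, all but $O\bigl(\sum_{k=i}^{j-1}b_kr_k/r_i\bigr)$ good clusters of level $i$ are subtrees of $F_j$.
\end{corollary}

\begin{proof}
The savings in Lemma~\ref{lem:shorten} sum to at most $\Lambda$, which gives the first claim. Suppose that a good cluster of level $i$ first loses an edge when a subtree $R$ is removed from $F_k$. Then it lies inside $R$, or it contains one of the at most two vertices in which $R$ meets the rest of $F_k$. The former holds for at most $9r_k/r_i$ clusters and the latter for at most four good clusters.
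\end{proof}

\section{Cutting the Metric Space into Cells}\label{sec:cells}

In this section we fix one level. For a good cluster $A$ we use $\varphi_A(v)=d(a,v)$ as a coordinate along $\Ah$. It is defined for all points of $V$ and satisfies $|\varphi_A(u)-\varphi_A(v)|\le d(u,v)$. We want to cut $A$ at a value around which $\Ah$ looks like a line at every distance.

\begin{definition}[threshold]
A \emph{threshold} of $A$ is a number $t\in\mathbb Z+\frac12$ with $r/3\le t-d(A^-)\le 2r/3$ such that all vertices $x,y$ of $\Ah$ satisfy
\begin{equation}\label{eq:narrow}
d(x,y)\le|\varphi_A(x)-\varphi_A(y)|+\tfrac1{100}\max\{|\varphi_A(x)-t|,\,|\varphi_A(y)-t|\}.
\end{equation}
\end{definition}

A vertex $x$ of $A^-$ has $\varphi_A(x)\le d(A^-)$. A vertex $y$ of $A^+$ has $\varphi_A(y)\ge d(a,b)-d(A^+)\ge d(A^-)+r-10^{-5}r$ by (G2). Thus every threshold $t$ satisfies
\begin{equation}\label{eq:sides}
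\varphi_A(x)\le t-0.33r\ \text{ for } x\in A^-,\qquad
\varphi_A(y)\ge t+0.33r\ \text{ for } y\in A^+ .
\end{equation}
The proof of the next lemma is the covering argument behind the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:thresholds}
Every good cluster has at least $r/4$ thresholds, and they can be listed in NC.
\end{lemma}

\begin{proof}
Regard the edges of $\Ah$ as segments and extend $\varphi=\varphi_A$ linearly to them. All slopes have absolute value at most $1$. For an interval $I$, let $\mu(I)$ be the length of the part of $\Ah$ that is mapped into $I$. The path from $a$ to $b$ takes all values in $[0,d(a,b)]$. Hence
\[
\nu(I)=\mu(I)-\bigl|I\cap[0,d(a,b)]\bigr|
\]
defines a nonnegative measure. Its total mass is at most $10^{-5}r$ by (G2).

Suppose that a candidate $t$ violates \eqref{eq:narrow} for $x$ and $y$. Let $h\ge1/2$ be the maximum in \eqref{eq:narrow} and let $I_t=[t-2h,t+2h]$. We claim that $\nu(I_t)\ge h/200$. Let $W$ be the path from $x$ to $y$ in $\Ah$ and let $R=\varphi(W)$. Every interior value of $R$ that is not between $\varphi(x)$ and $\varphi(y)$ is taken at least twice on $W$. An interval of such values therefore has $\nu$-measure at least its length. If $R\not\subseteq I_t$, this gives $\nu(I_t)\ge h$. Otherwise it gives $|R|\le|\varphi(x)-\varphi(y)|+\nu(I_t)$, and so
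\[
d(x,y)\le d(W)\le\mu(R)\le|R|+\nu(I_t)\le|\varphi(x)-\varphi(y)|+2\nu(I_t).
\]
The claim follows, and with it $|I_t|\le800\,\nu(I_t)$.

A minimal subfamily of the intervals $I_t$ with the same union covers no point more than twice. The union thus has length at most $1600\cdot10^{-5}r=0.016r$. It contains $[t-\frac12,t+\frac12]$ for every violating $t$. So at least $r/3-1-0.016r\ge r/4$ candidates are thresholds. Since $r<\Lambda$, we can test all candidates in parallel.
\end{proof}

For each point $v\in V$, fix a nearest vertex of the skeleton as its \emph{anchor}, and fix a cluster containing the anchor as its \emph{home}. Assume that a threshold $t_A$ is given for every good cluster $A$. The points with home $A$ then split into two \emph{halves}. The half with $\varphi_A<t_A$ \emph{faces} $A^-$ and the other half faces $A^+$. We say that $A$ \emph{cuts} a pair $uv$ if $u$ and $v$ lie in different halves of $A$.

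\begin{definition}[cell, portal]\label{def:cells}
We partition $V$ into \emph{cells} of two kinds.
\begin{itemize}
\item For two neighboring good clusters, the two halves that face each other form a \emph{thin cell}.
\item Connect two bad clusters if they contain vertices at distance at most $r/2$. Each connected component gives a \emph{thick cell}. It consists of the points whose home is in the component and of the halves that face a cluster of the component.
\end{itemize}
Every cluster $A$ has a \emph{portal} $p_A$. If $A$ is bad, this is a fixed vertex of $A$. If $A$ is good, it may be any point with home $A$ and $|\varphi_A(p_A)-t_A|\le s$. For a cell $Z$, the set $P_Z$ consists of the portals of its bad clusters and of the good clusters that contribute a half to it.
\end{definition}

A portal for a good cluster always exists. Indeed, some vertex on the path from $a$ to $b$ has a coordinate within $s$ of $t_A$, and its home is $A$ by \eqref{eq:sides}.

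\begin{lemma}\label{lem:cells}
For every choice of thresholds and portals the following holds.
\begin{enumerate}
\item[(a)] Every point of a cell $Z$ is within distance $4r$ of the portal of its home, which is in $P_Z$. Every portal that lies in $Z$ is in $P_Z$.
\item[(b)] If $u$ and $v$ lie in different cells and $d(u,v)\le r/4$, then some good cluster cuts $uv$.
\item[(c)] If $A$ cuts $uv$, then $d(v,p_A)=O(d(u,v)+s)$.
\item[(d)] The portal of a good cluster has distance at least $r/4$ from every vertex of every other cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The distance is at most $3r+2s$. The portal of a good cluster lies in one of its own halves. The home of the portal of a bad cluster $A$ is $A$ or a neighbor of $A$. A bad neighbor is in the component of $A$. For a good neighbor, \eqref{eq:sides} puts the portal into the half that faces $A$.

(b) Let $x,y$ be the anchors and $A,B$ the homes of $u,v$. Then $d(x,y)\le r/4+2s\le r/2$. If both homes were bad, $u$ and $v$ would lie in the same cell. So let $A$ be good. By (G3) we have $y\in\Ah$. By (G2), $x$ has distance at least $r-10^{-5}r$ from both $a$ and $b$. Hence $y\notin\{a,b\}$ and $B\in\{A^-,A,A^+\}$.

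Suppose that $B\neq A$. By \eqref{eq:sides}, $\varphi_A(v)$ is at least $0.33r-s>r/4$ away from $t_A$ on the side of $B$. Thus $u$ lies in the half that faces $B$. If $B$ is good, then by symmetry $v$ lies in the half that faces $A$. Whether $B$ is good or bad, $u$ and $v$ share a cell, a contradiction. So $B=A$, and $A$ cuts $uv$.

(c) The anchors of $v$ and $p_A$ lie in $A$, and their coordinates are within $d(u,v)+2s$ of $t_A$. Apply \eqref{eq:narrow} to them.

(d) Such a vertex lies outside $\Ah$ or in $A^-\cup A^+$. Its distance from $p_A$ is at least $r/2-s$ by (G3) in the first case, and at least $0.33r-s$ by \eqref{eq:sides} in the second.
\end{proof}

\section{Finding a Matching with Additive Error $\eps\Lambda$}\label{sec:add}

We now reduce a $T$-join problem on $V$ to coarser and coarser problems. The metric stays the same throughout. What we have learned about the finer scales is stored in additional edges.

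\begin{definition}[instance, link]
An \emph{instance} consists of a set $T\subseteq V$ of even size and a set of \emph{links}. A link is an additional edge between two points of $V$ with a nonnegative integer cost. A \emph{solution} is a $T$-join made of links and metric edges, where a metric edge costs its length.
\end{definition}

Let $m\ge1$ be an integer and let $\eta=1/(mC^m\lceil\log_2(2\Lambda)\rceil)$. Given an instance together with cells and portals of level $j$, the \emph{reduction at level $j$} processes all cells $Z$ in parallel. It applies Lemma~\ref{lem:local} to the graph of all metric edges and all current links.

\begin{itemize}
\item If $Z$ is thin with $P_Z=\{p,q\}$, call the lemma twice with $P=\{p\}$, once for $X=T\cap Z$ and once for $X=(T\cap Z)\oplus\{q\}$. Let $S_Z$ be the cheaper result and $S'_Z$ the other one. We have $p\ne q$ by Lemma~\ref{lem:cells}(d), and so $\partial S_Z\oplus\partial S'_Z=\{p,q\}$ by parity. Create a \emph{thin link} $pq$ of cost $c(S'_Z)-c(S_Z)$.
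\item If $Z$ is thick, call the lemma with $X=T\cap Z$ and $P=P_Z$, and let $S_Z$ be the result. Connect $P_Z$ by \emph{thick links} of cost $0$. We create one for each edge of a fixed spanning tree of the component, and one between each good cluster that contributes a half and the bad cluster faced by that half. Each link joins the portals of its two clusters.
\end{itemize}

Let $Q_j$ be the sum of all $S_Z$. The \emph{reduced instance} consists of $T'=T\oplus\partial Q_j$ and the new links only. By construction, $T'$ is a set of portals.

Every new link belongs to a pair of clusters, and the set of these pairs does not depend on the thresholds or the portals. The ends of the link are within distance $7r_j$ of each other and of every vertex of the two clusters. Together with Lemma~\ref{lem:cells}(a), this shows that all calls have $D=O(r_j)$. A bad cluster that is faced by a half is plain. Hence there are at most $3b_j$ thick links.

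\begin{lemma}\label{lem:lift}
A solution $J'$ of the reduced instance can be turned in NC into a solution of the given instance of cost at most $c(J')+c(Q_j)+21b_jr_j$.
\end{lemma}

\begin{proof}
Reduce $J'$ modulo $2$ and start with $Q_j$. For each thin link in $J'$, exchange $S_Z$ for $S'_Z$. For each thick link in $J'$, add the metric edge with the same ends. Finally add the metric edges of $J'$. The set of odd-degree vertices is $\partial Q_j\oplus\partial J'=T$.
\end{proof}

We can now describe the algorithm. Its input is a set $T_0\subseteq V$ of even size. It has two parameters, $o\in\{1,\dots,m\}$ and $\tau\in\{0,\dots,2^{\lceil\log_2\Lambda\rceil}-1\}$. The \emph{chosen levels} are $o,o+m,o+2m,\dots$, up to and including the first final one. Starting from $T_0$ without links, we perform the reductions at the chosen levels in increasing order. The last one has a single portal and so ends with $T'=\emptyset$. We lift the empty solution back by Lemma~\ref{lem:lift}.

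At a chosen level $j$, the thresholds and portals are selected as follows. Number the thresholds of each good cluster $A$ from $0$, and let $t_A$ be the one with number $\tau\bmod(r_j/4)$. Call a current link \emph{intact} if it is thin and its two clusters, which have level $j-m$, are subtrees of $F_j$. If $A$ cuts an intact link, we take an end of that link as $p_A$. This is allowed since the ends have distance at most $7r_{j-m}\le s_j$. Otherwise we take any portal. The next lemma shows that this rule serves all intact links at once.

\begin{lemma}\label{lem:intact}
A good cluster $A$ of a chosen level $j$ cuts at most one intact link.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_A$, $t=t_A$, $r'=r_{j-m}$ and $s'=s_{j-m}$. Suppose that $A$ cuts two intact links $p_Bp_{B'}$ and $p_Ep_{E'}$, where $\varphi(p_B),\varphi(p_E)<t<\varphi(p_{B'}),\varphi(p_{E'})$. Then $B\ne E$ or $B'\ne E'$. The two cases are symmetric, so assume that $B\ne E$ and, after renaming, that $\varphi(p_B)\le\varphi(p_E)$. We also have $B'\neq E$, because their portals lie on different sides of $t$.

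Every vertex of the four clusters is a vertex of $F_j$ within distance $7r'$ of both ends of a cut link. Its coordinate is therefore within $7r'$ of $t$. Since $7r'+s_j\le r_j/2$, it also lies in $\Ah$ by (G3).

Consider the path in $B\cup B'$ between the anchors of $p_B$ and $p_{B'}$ at level $j-m$. Its edges have length at most $s'$, and $\varphi(p_B)\le\varphi(p_E)\le\varphi(p_{B'})$. So the path has a vertex $x$ with $|\varphi(x)-\varphi(p_E)|\le s'$. Let $y\in E$ be the anchor of $p_E$ at level $j-m$. By \eqref{eq:narrow},
\[
d(x,p_E)\le d(x,y)+s'\le 3s'+0.07r'<r'/4 .
\]
As $x$ is a vertex of a cluster other than $E$, this contradicts Lemma~\ref{lem:cells}(d).
\end{proof}

\begin{lemma}\label{lem:cost}
If $o$ and $\tau$ are independent and uniformly distributed, then the expected sum of $c(Q_j)$ over the chosen levels is at most $\opt(T_0)+O(\Lambda/m+\Lambda/C)$.
\end{lemma}

\begin{proof}
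Let $M^*$ be an optimal perfect matching of $T_0$. Since $F_1$ contains a $T_0$-join, we have $d(M^*)\le\Lambda$. We follow $M^*$ through the reductions.

\textbf{The reference solution.} An edge $e\in M^*$ is \emph{short} at level $j$ if $d(e)\le r_j/8$, and \emph{long} otherwise. It is \emph{pending} at a chosen level if it was long at all earlier chosen levels. Before the reduction at level $j$, we maintain a solution $J$ of the current instance. It consists of a set of links and of one metric edge for every pending edge $e$, called the \emph{image} of $e$. At the first chosen level, $J=M^*$. At later levels, the ends of an image will be within distance $5r_{j-m}$ of the respective ends of $e$.

The links in $J$ and the images of the short pending edges are called \emph{items}. The ends of an item have distance at most $r_j/8+10r_j/C\le r_j/4$. We distribute $J$ into multisets $J_Z$, one for each cell.
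\begin{enumerate}
\item An item that is not cut has both ends in one cell $Z$ by Lemma~\ref{lem:cells}(b). Add it to $J_Z$.
\item If $A$ cuts an item $uv$, name the ends such that $v=p_A$ if $p_A$ is one of them. Give the item and the metric edge $vp_A$ to the cell of $u$, and give a second copy of $vp_A$ to the cell of $v$. The extra cost is $2d(v,p_A)$.
\item If $uv$ is the image of a long edge, let $p$ and $q$ be the portals of the homes of $u$ and $v$. Give $up$ to the cell of $u$ and $vq$ to the cell of $v$, and make $pq$ the new image. The extra cost is at most $16r_j$.
\end{enumerate}
In step 3 each end moves by at most $4r_j$, so its total displacement stays below $5r_j$. Let $\Delta_j$ be the sum of all extra costs.

The multisets $J_Z$ and the new images together form a $T$-join, and $\partial J_Z\subseteq Z\cup P_Z$. A point of $Z\setminus P_Z$ is not a portal by Lemma~\ref{lem:cells}(a), so only $J_Z$ affects its parity. It follows that $\partial J_Z\oplus(T\cap Z)\subseteq P_Z$.

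For a thin cell, $J_Z$ is therefore feasible for one of the two calls of Lemma~\ref{lem:local}. By parity it has the same odd-degree vertices as the result of that call. If that result is $S'_Z$, we select the link of $Z$. For a thick cell, $J_Z$ is feasible for the only call. We select a set of its thick links whose odd-degree vertices are $\partial J_Z\oplus\partial S_Z$, which is an even subset of $P_Z$. The selected links and the new images form a solution $J'$ of the reduced instance, and $J'$ is our next reference solution.

In each cell, $S_Z$ and the selected links together cost at most $c(J_Z)$ plus the error of one call. There are at most $\Lambda/r_j$ thin cells, so these errors sum to $O(\eta(r_j|T|+\Lambda))$. At the first chosen level, $|T|\le2\Lambda$ and $r_j\le C^m$. At later levels, $T$ is a set of portals of level $j-m$, and so $|T|\le\Lambda/r_{j-m}$. In both cases
\[
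c(Q_j)+c(J')\le c(J)+\Delta_j+O(\eta C^m\Lambda).
\]
There are at most $\log_2(2\Lambda)$ chosen levels. Summing over them gives
\begin{equation}\label{eq:tele}
\sum_j c(Q_j)\le\opt(T_0)+\sum_j\Delta_j+O(\Lambda/m).
\end{equation}

\textbf{Extra cost of long edges.} An edge $e$ pays $16r_j$ at the chosen levels with $r_j<8d(e)$. The sum of $r_j$ over all levels with this property is $O(d(e))$, and each level is chosen with probability at most $1/m$. The expected total is $O(\Lambda/m)$.

\textbf{Extra cost of items.} Fix $o$ and a chosen level $j$. We give every possible item a \emph{base point} $z$ and a \emph{size} $h\ge1$, neither of which depends on $\tau$. For the image of $e$, let $z$ be an end of $e$ and let $h=d(e)$. For a link, identified by its pair of clusters, let $z$ be a fixed vertex of one of the clusters and let $h=r_{j-m}$. An edge $e$ that is pending after the first chosen level has $r_{j-m}<8d(e)$. Hence, for every $\tau$, both ends of the item are within distance $\min\{41h,r_j/4\}$ of $z$.

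Suppose that $A$ cuts the item. Then $|\varphi_A(z)-t_A|\le41h$. Moreover, the anchor of $z$ is within $r_j/4+2s_j\le r_j/2$ of a vertex of $A$ and thus lies in $\Ah$. This leaves at most four clusters $A$, independently of $\tau$. For each of them, $t_A$ is uniform on $r_j/4$ half-integers, because $r_j<\Lambda$ is a power of two. So the item is cut with probability $O(h/r_j)$. By Lemma~\ref{lem:cells}(c), its expected extra cost is
\begin{equation}\label{eq:item}
O\bigl((h/r_j)(h+s_j)\bigr)=O\bigl(h^2/r_j+h/C\bigr).
\end{equation}

For a fixed $o$, the image of $e$ is an item at no more than one level, and that level has $r_j\ge8d(e)$. The sum of $d(e)^2/r_j$ over all such levels is $O(d(e))$. Averaging \eqref{eq:item} over $o$ thus gives $O(d(e)/m+d(e)/C)$ for $e$, and $O(\Lambda/m+\Lambda/C)$ for all of $M^*$.

An intact link causes no extra cost, by Lemma~\ref{lem:intact} and the choice of the portals. Every other link is thick, or it is thin and one of its clusters is not a subtree of $F_j$. A good cluster belongs to at most two thin links. By Corollary~\ref{cor:sum}, the number of links that are not intact is therefore $O\bigl(\sum_{k=j-m}^{j-1}b_kr_k/r_{j-m}\bigr)$. By \eqref{eq:item}, each has expected extra cost $O(r_{j-m}/C)$. Over all chosen levels this amounts to $O(\sum_kb_kr_k/C)=O(\Lambda/C)$. Inserting the three bounds into \eqref{eq:tele} proves the lemma.
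\end{proof}

\begin{theorem}\label{thm:add}
Let $(T,d)$ be a metric space with integer distances and an even number of points, given with a spanning tree of length $\Lambda$. For $0<\eps\le1/2$, a perfect matching of length at most $\opt(T)+\eps\Lambda$ can be computed deterministically in $g(\eps)\log^{O(1)}(N\Lambda)$ time and $g(\eps)(N\Lambda)^{O(1)}$ work, where $g(\eps)=2^{O(\eps^{-1}\log(1/\eps))}$.
\end{theorem}

\begin{proof}
Subdivide the tree edges into edges of length one, and extend $d$ to the new points by shortest paths. The distances within $T$ do not change. We obtain a space $V$ and a tree $F_1$ as in Section~\ref{sec:skel}. Run the algorithm with $T_0=T$ for all pairs $(o,\tau)$ in parallel. Take the cheapest result and turn it into a perfect matching of $T$.

\textbf{Correctness.} By Lemma~\ref{lem:lift}, a run returns a $T$-join of cost at most $\sum_j(c(Q_j)+21b_jr_j)$, where $j$ ranges over its chosen levels. By Lemma~\ref{lem:cost} and Corollary~\ref{cor:sum}, the average over all runs is at most $\opt(T)+O(\Lambda/m+\Lambda/C)$. Suitable values $m,C=\Theta(1/\eps)$ give the claimed error.

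\textbf{Efficiency:} The skeletons take $O(\log\Lambda)$ steps in NC. There are at most $2m\Lambda$ runs. Each has $O(\log\Lambda)$ reductions and liftings on $\Lambda+1$ points. Their time is dominated by Lemma~\ref{lem:local} with $1/\eta=O(mC^m\log(2\Lambda))$.
\end{proof}

\section{Modifying the Algorithm to Achieve Relative Error $\eps$}\label{sec:rel}

A spanning tree can be much longer than an optimal matching. We therefore split the points into parts that have short spanning trees and can be matched separately. The next lemma adapts the clustering of Bateni et al.~\cite{BHM11}, which grows moats as in~\cite{GW95}. To make it parallel, we settle the budgets only at the ends of phases of doubling duration.

\begin{lemma}\label{lem:pc}
Let $(T,d)$ be a metric space with integer distances, let $M$ be a perfect matching of $T$, and let $k\ge1$ be an integer. In $O(\log(2k\,d(M)))$ steps, each in NC, we can compute a forest $H\supseteq M$ with $d(H)\le7k\,d(M)$ whose components $X$ satisfy $\sum_X\opt(X)\le(1+2/k)\,\opt(T)$.
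\end{lemma}

\begin{proof}
We grow a forest $H'$, initially $M$, and call its components \emph{groups}. Every set $S\subseteq T$ has a \emph{width} $y_S$, initially $0$. The \emph{load} of an edge is the total width of the sets that contain exactly one of its ends. Every edge $e\in M$ has a \emph{budget}, initially $k\,d(e)$.

Phase $i=0,1,\dots$ has duration $2^i$. Its \emph{seeds} are the groups that have a positive total budget when it starts. During the phase, a group is \emph{active} if it contains a seed, and the width of each active group grows at unit rate. Whenever the load of an edge between two groups reaches its length, we add the edge to $H'$. Thus no load ever exceeds the length.

At the end of the phase, each active group $X$ pays. If its total budget exceeds $2^i$, then $2^i$ is deducted from its edges in proportion to their budgets. Otherwise its edges pay all that they have, and $X$ \emph{dies}. The ends of the edges whose budgets reach zero at this moment form a \emph{class}, and we put $X_e=X$ for each of these edges $e$. After $O(\log(2k\,d(M)))$ phases all budgets are zero, and the classes partition $T$. Let $H$ consist of the edges of $H'$ that lie on a path between two points of the same class. Then $M\subseteq H$.

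\textbf{Length of the forest.} In phase $i$, the total width grows by at most $2^i$ per seed. For $i\ge1$, every seed has paid $2^{i-1}$ in the previous phase. Hence $\sum_Sy_S\le|M|+2k\,d(M)\le3k\,d(M)$.

Every edge of $H\setminus M$ has a load equal to its length, and the edges of $M$ have load $0$. So $d(H\setminus M)=\sum_Sy_S\deg_H(S)$, where $\deg_H(S)$ counts the edges of $H$ that leave $S$. At any moment, contracting the current groups turns $H$ into a forest. An inactive group has died and is therefore a union of classes. By the definition of $H$, it cannot be a leaf of that forest. It follows that the active groups have average degree at most $2$. Integrating over time gives $d(H\setminus M)\le2\sum_Sy_S\le6k\,d(M)$.

\textbf{Cost of the separation.} The payments of a group at the end of phase $i$ sum to at most $2^i$. Give its paying edges disjoint subintervals of the phase whose lengths are their payments. During the subinterval of $e$, the group that contains $e$ is active, and we assign its growth to $e$. In this way $e$ receives a total width of $k\,d(e)$ from sets $S$ with $e\subseteq S\subseteq X_e$. No width is assigned twice.

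Let $M^*$ be an optimal perfect matching. Then $M+M^*$ is a disjoint union of cycles, where a common edge counts as a cycle of length two. Say that $e\in M$ \emph{escapes} if its cycle leaves $X_e$. The cycle then leaves every set from which $e$ received width, and it does so on an edge of $M^*$. The sets left by edges of $M^*$ have total width at most $d(M^*)$. Hence the escaping edges have total length at most $\opt(T)/k$.

If $e$ and $e'$ lie on one cycle and neither escapes, then $e\subseteq X_{e'}$ and $e'\subseteq X_e$. Neither budget can reach zero before the other, so the ends of both edges are in one class. Now delete the non-escaping edges of $M$ from all cycles and match the two ends of every resulting path. Together with the escaping edges, this is a perfect matching in which every pair lies within a class. By the triangle inequality, its length is at most $(1+2/k)\,\opt(T)$.

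\textbf{Efficiency:} Only the total budget of each group is needed, and it is an integer. A phase is simulated by the Voronoi construction of Mehlhorn~\cite{Meh88}. Contract the groups present at its start, and let $\sigma(e)$ be the length of $e$ minus its load. Let $\delta(X)$ be the $\sigma$-distance of group $X$ from the seeds. Then $X$ becomes part of an active group at time $\delta(X)$. An edge $e$ between $X$ and $X'$ reaches its full load at time $(\delta(X)+\delta(X')+\sigma(e))/2$, unless the two groups have merged earlier. The added edges are therefore a minimum spanning forest with respect to these times, restricted to times at most $2^i$. The total width of the sets containing a point of $X$ grows by the integer $\max\{0,2^i-\delta(X)\}$, and this determines the new loads between groups. All these computations are in NC.
\end{proof}

The lemma needs a matching to start from. Any polynomial approximation will do, since we can apply the lemma repeatedly. This gives our main result.

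\begin{theorem}\label{thm:main}
Let $G$ be a graph with nonnegative integer edge costs that has a $T$-join, and let $0<\eps\le1/2$. A $T$-join of cost at most $(1+\eps)\,\opt(T)$ can be computed deterministically in $f(\eps)\log^{O(1)}N$ time and $f(\eps)N^{O(1)}$ work, where $f(\eps)=2^{O(\eps^{-2}\log(1/\eps))}$. The same holds for a minimum-cost perfect matching in a metric space. In particular, both problems can be approximated within $1+O((\log\log N)^{-1/3})$ in NC.
\end{theorem}

\begin{proof}
We treat the components of $G$ separately. Let $d$ be the shortest-path distance on $T$, and let $n=|T|$ and $k=\lceil24/\eps\rceil$. It suffices to find a perfect matching of $T$ and to replace its edges by shortest paths.

First take the $T$-join inside a minimum spanning tree of $(T,d)$. Each of its edges is a shortest edge across a cut with an odd number of points on each side, and so has length at most $\opt(T)$. This yields a perfect matching $M$ with $d(M)\le n\cdot\opt(T)$.

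We improve $M$ as follows, stopping if $d(M)=0$. Let $u=d(M)/(kn)$ and define $d'(x,y)=\lfloor d(x,y)/u\rfloor+1$ for $x\ne y$. This is a metric with integer distances, and $d\le u\,d'\le d+u$. Its optimum $\opt'$ satisfies
\[
\opt'\le d'(M)\le2kn\qquad\text{and}\qquad\opt'\le\opt(T)/u+n .
\]
Lemma~\ref{lem:pc} for $d'$ gives a forest of length at most $14k^2n$. Apply Theorem~\ref{thm:add} with error parameter $1/(14k^2)$ to all its components in parallel. The union $M'$ of the results satisfies
\[
d'(M')\le(1+2/k)\,\opt'+n\le\opt(T)/u+6n .
\]
Hence $d(M')\le\opt(T)+(\eps/4)\,d(M)$. After $i$ improvements, the length is at most
\[
\Bigl(\frac1{1-\eps/4}+(\eps/4)^i\,n\Bigr)\opt(T),
\]
which is at most $(1+\eps)\,\opt(T)$ for some $i=O(\log n)$.

\textbf{Efficiency:} All calls of Theorem~\ref{thm:add} have $\Lambda=O(n/\eps^2)$ and error parameter $\Theta(\eps^2)$. This gives the stated bounds. For $\eps=\Theta((\log\log N)^{-1/3})$ we have $f(\eps)=O(\log N)$.
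\end{proof}

\section{Applications}\label{sec:appl}

In \textsc{Metric TSP} we look for a shortest tour through all points of a metric space. In \textsc{Metric Path TSP} we look for a shortest path through all points between two given distinct ends. In \textsc{Chinese Postman} we look for a shortest closed walk that uses every edge of a connected graph. The classical algorithms for all three problems take a connected subgraph and correct the parities of its degrees by a minimum $T$-join. We can now carry out this correction in NC.

\begin{theorem}
For $0<\eps\le1/2$, within the time and work bounds of Theorem~\ref{thm:main} we can deterministically approximate \textsc{Metric TSP} within $3/2+\eps$, \textsc{Metric Path TSP} within $5/3+\eps$, and \textsc{Chinese Postman} within $1+\eps$. In particular, the factors $3/2+o(1)$, $5/3+o(1)$ and $1+o(1)$ can be achieved in NC.
\end{theorem}

\begin{proof}
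Let $L$ be the optimal value of the respective problem. For \textsc{Metric TSP}, compute a minimum spanning tree $F$ and put $T=\partial F$. Then $d(F)\le L$ and $\opt(T)\le L/2$~\cite{Chr76,Ser78}. Let $J$ be the $T$-join from Theorem~\ref{thm:main}. The multigraph $F+J$ is connected and has only even degrees. Compute an Euler tour of it and keep the first visit of each point. The resulting tour has length at most $L+(1+\eps)L/2$.

For \textsc{Metric Path TSP} with ends $x$ and $y$, put $T=\partial F\oplus\{x,y\}$. Again $d(F)\le L$, and Hoogeveen~\cite{Hoo91} showed that $\opt(T)\le2L/3$. We shortcut an Euler trail of $F+J$ from $x$ to $y$, keeping only the last visit of $y$ and the first visit of every other point.

For \textsc{Chinese Postman} on a graph with edge set $E$, we have $L=c(E)+\opt(\partial E)$~\cite{EJ73}. We add an approximate $\partial E$-join to $E$ and output an Euler tour.
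\end{proof}

\end{document}
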